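\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Setting}[Theorem]{Setting}
\newtheorem{Conventions}[Theorem]{Conventions}
\numberwithin{equation}{section}

\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mfm}{\mathfrak{m}}
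\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\title[Coherent sheaves on non-algebraic elliptic surfaces]{Classification of categories of coherent sheaves on non-algebraic elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the compact complex surfaces of algebraic dimension one up to equivalence of their categories of coherent sheaves. Two such surfaces have equivalent categories exactly when their elliptic fibrations are twists of each other. Consequently, a surface with a nonconstant meromorphic function is determined by its category if and only if it is projective, and the category detects neither the Betti numbers nor the existence of a K\"ahler metric. We also show that Gabriel's reconstruction theorem fails for smooth proper rigid analytic surfaces over every non-archimedean field.
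\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gabriel \cite{Gabriel} proved that a noetherian scheme $X$ can be reconstructed from the abelian category $\Coh X$ of coherent sheaves. In terms of quasi-coherent sheaves, the theorem has been extended to quasi-separated schemes (\cite{Rosenberg}, \cite{Brandenburg}) and to quasi-compact separated algebraic spaces (\cite{CG}). It does not extend to compact complex manifolds: Verbitsky \cite{Verbitsky} showed that generic K3 surfaces have equivalent categories of coherent sheaves, and that the same is true for generic complex tori of a given even dimension. These manifolds have no nonconstant meromorphic functions, and those with equivalent categories are deformations of each other.

This leaves the problem of deciding which compact complex manifolds are determined by their coherent sheaves, and how much of the others can be recovered. Here we solve it for all surfaces of positive algebraic dimension. We also give a negative answer to the reconstruction problem in rigid analytic geometry.

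The \emph{algebraic dimension} $a(X)$ of a compact complex manifold $X$ is the transcendence degree of its field of meromorphic functions. A surface with $a(X)=2$ is projective. A surface with $a(X)=1$ carries a canonical genus one fibration $\pi\colon X\to B$, its \emph{algebraic reduction}. Our classification uses the following relation, which goes back to Kodaira \cite{Kodaira2}.

\begin{Definition}\label{DefTwist}
Let $\pi\colon X\to B$ and $\pi'\colon Y\to B$ be genus one fibrations on compact complex surfaces. We call $Y$ a \emph{twist} of $X$ if there is an isomorphism
\begin{equation*}
\lambda\colon R^{1}\pi_{*}\mcO_{X}\isoto R^{1}\pi'_{*}\mcO_{Y}
\end{equation*}
such that every point of $B$ has a neighborhood $U$ with an isomorphism $\pi^{-1}(U)\isoto\pi'^{-1}(U)$ over $U$ which induces $\lambda|_{U}$.
\end{Definition}

In other words, $Y$ is assembled from the same local pieces as $X$, and the gluing maps are changed by translations along the fibers. Multiple fibers and exceptional curves are allowed.

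\begin{Theorem}[Theorem~\ref{Classification}]\label{IntroClassification}
Let $X$ be a compact complex surface with $a(X)=1$, and let $Y$ be a compact complex manifold. The categories $\Coh X$ and $\Coh Y$ are equivalent if and only if $Y$ is a surface with $a(Y)=1$ which is a twist of $X$ under some identification of the bases of the algebraic reductions.
\end{Theorem}

Twisting can change the topology of a surface, and this has the following consequences.

\begin{Theorem}[Theorem~\ref{Determined}, Example~\ref{ExHopf}, and Example~\ref{ExKodaira}]\label{IntroConsequences}\leavevmode
\begin{enumerate}
\item A compact complex surface $X$ with $a(X)\geq 1$ is determined by $\Coh X$ if and only if it is projective.
\item There are Hopf surfaces with fundamental groups $\mbZ\oplus\mbZ/n\mbZ$, one for each $n\geq 1$, whose categories of coherent sheaves are all equivalent.
\item For every two-dimensional complex torus $T$ with $a(T)=1$, there is a primary Kodaira surface $X$ such that $\Coh T\simeq\Coh X$.
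\end{enumerate}
In particular, the first Betti number and the existence of a K\"ahler metric are invariants neither of $\Coh X$ nor of its derived category.
\end{Theorem}

Our equivalences are constructed without metrics, so the construction also works over a non-archimedean field.

\begin{Theorem}[Theorem~\ref{Rigid}]\label{IntroRigid}
Over every non-archimedean field, there are infinitely many pairwise non-isomorphic smooth proper rigid analytic surfaces whose categories of coherent sheaves are equivalent.
\end{Theorem}

The dimension cannot be lowered, since proper rigid analytic curves are projective.

The main point in the proofs is local. Every twist of $X$ is obtained by removing one smooth fiber and gluing it back by a translation $\tau$ defined over a punctured disc. Although $\tau$ need not extend to the fiber, we show that $\tau^{*}$ is isomorphic to the identity on the restrictions of those sheaves whose generic fiber is semistable of degree zero (Lemma~\ref{TranslationInvariance}). When $X$ is not algebraic, every coherent sheaf is of this kind. For the converse, we recognize the thickened fibers from the subcategories which they define, and apply Gabriel's theorem to them.

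Section~\ref{sec:Fibrations} describes the restrictions of a coherent sheaf to the general fibers. The equivalences are constructed in Section~\ref{sec:Regluing} and applied to twists in Section~\ref{sec:Twists}. In Section~\ref{sec:Subspaces}, we recover closed subspaces and meromorphic functions from the category. The classification is completed in Section~\ref{sec:Classification}, and the rigid analytic examples are given in Section~\ref{sec:Rigid}.

\begin{Remark}\leavevmode
\begin{enumerate}
\item Describing bundles on an elliptic fibration by spectral covers is a standard method (\cite{FMW}). For non-K\"ahler elliptic surfaces it was developed by Braam and Hurtubise \cite{BH} and by Br\^{\i}nz\u{a}nescu and Moraru \cite{BM}, where versions of Proposition~\ref{Semistable} for bundles of rank two appear.
\item For schemes, the correspondence between closed subschemes and subcategories is established in \cite{Smith}, \cite{Brandenburg}, and \cite{Kanda}. Lemma~\ref{Subspaces} contains the analytic counterpart which we need.
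\item We do not classify the surfaces of algebraic dimension zero.
\end{enumerate}
\end{Remark}

\begin{Conventions}
The base field $k$ is either $\mbC$ or a \emph{non-archimedean field}, that is, a field complete for a nontrivial non-archimedean absolute value. Spaces are complex analytic or rigid analytic accordingly. Manifolds and surfaces are smooth and connected, and equivalences of categories are $k$-linear. A disc is open in the complex case and affinoid in the rigid case, and $\Delta^{*}$ denotes a disc $\Delta$ without its center. ``Almost all'' means all but finitely many. For a morphism $\pi\colon X\to B$ and $U\subset B$, we write $X_{U}=\pi^{-1}(U)$.
\end{Conventions}

\section{Genus one fibrations}
\label{sec:Fibrations}

We first show that on a fibration without horizontal curves, every coherent sheaf is semistable on almost all fibers.

\begin{Definition}\leavevmode
\begin{enumerate}
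\item A \emph{genus one fibration} is a surjective morphism $\pi\colon X\to B$ from a proper surface to a smooth projective curve such that almost all fibers $X_{b}$ are smooth geometrically connected curves of genus one.
\item We say that $\pi$ has \emph{no horizontal curves} if every closed analytic subset of $X$ other than $X$ lies in finitely many fibers.
\item Let $\Coh_{0}X$ be the full subcategory of $\Coh X$ consisting of all $F$ such that, for almost all $b\in B$, the sheaf $F$ is locally free along $X_{b}$ and $F|_{X_{b}}$ is semistable of degree zero. The zero bundle counts as semistable.
\end{enumerate}
\end{Definition}

\begin{Theorem}[Kodaira]\label{KodairaReduction}
Let $X$ be a compact complex surface.
\begin{enumerate}
\item $X$ is projective if and only if $a(X)=2$, if and only if $H^{2}(X,\mbZ)$ contains a class of type $(1,1)$ with positive square.
\item If $a(X)=1$, then there is a genus one fibration $\pi\colon X\to B$ such that every meromorphic function on $X$ comes from $B$. It has no horizontal curves, and hence it is the only genus one fibration on $X$.
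\end{enumerate}
\end{Theorem}

\begin{proof}
\cite{Kodaira1}; see also \cite[Chapters~IV and VI]{BHPV}.
\end{proof}

\begin{Proposition}\label{Semistable}
If a genus one fibration $\pi\colon X\to B$ has no horizontal curves, then $\Coh_{0}X=\Coh X$.
\end{Proposition}

\begin{proof}
Let $G$ be a coherent sheaf on $X$. The points where $G$ is not locally free lie in finitely many fibers. The sheaves $R^{i}\pi_{*}G$ are coherent by the finiteness theorems of Grauert and Kiehl, and so they are free at almost all points. For almost all $b$, multiplication by a local parameter at $b$ is therefore injective on $G$ and on its direct images. The long exact sequence shows that $H^{i}(X_{b},G|_{X_{b}})$ is the fiber of $R^{i}\pi_{*}G$ at $b$. In particular, the degree of $G|_{X_{b}}$ has the same value $d(G)$ for almost all $b$.

We claim that $d(G)=0$. Passing to the top exterior power and, if necessary, to its dual, we only have to exclude the case where $\rk G=1$ and $d(G)>0$. In that case, choose a line bundle $L$ on $B$ such that $\pi_{*}G\otimes L$ is globally generated. A nonzero section of $G$ on a general fiber extends to a morphism $\mcO_{X}\to G\otimes\pi^{*}L$. The support of its cokernel is not all of $X$, and hence it lies in finitely many fibers. Thus $G$ is trivial on almost all fibers, contrary to $d(G)>0$.

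Let $G'$ be the image of $\pi^{*}\pi_{*}G\to G$. For almost all $b$, the sheaves $G$ and $G/G'$ are locally free along $X_{b}$, and $G'|_{X_{b}}$ is the subbundle of $G|_{X_{b}}$ generated by its global sections. It has degree $d(G')=0$, and a globally generated bundle of degree zero on a curve is trivial. Therefore, for almost all $b$, a nonzero section of $G|_{X_{b}}$ has no zeros.

Now let $F$ be a coherent sheaf, and apply this to $G=\bigwedge^{s}F$ for $1\leq s\leq\rk F$. If $F|_{X_{b}}$ has a subbundle of rank $s$ and positive degree, then $\bigwedge^{s}F|_{X_{b}}$ contains a line bundle of positive degree. On a curve of genus one, such a line bundle has a nonzero section, and this section has a zero. Hence this occurs for only finitely many $b$.
\end{proof}

\section{Regluing along a fiber}
\label{sec:Regluing}

The aim of this section is to show that $\Coh_{0}X$ is unchanged when a smooth fiber is glued back by a translation. We treat the complex and the rigid case together.

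\begin{Setting}\label{SettingRegluing}
Let $\pi\colon X\to B$ be a genus one fibration. Let $\Delta\subset B$ be a disc with center $b\in B(k)$ and coordinate $z$, and assume that $X_{\Delta}\to\Delta$ is smooth and has a zero section. Let $t$ be an analytic section of $\pi$ over $\Delta^{*}$, and let $\tau\colon X_{\Delta^{*}}\to X_{\Delta^{*}}$ be the translation by $t$. We assume one of the following.
\begin{enumerate}
\item\label{CaseComplex} $k=\mbC$.
\item\label{CaseRigid} $k$ is non-archimedean, $X_{\Delta}=\Delta\times E$ for a Tate curve $E=\Gm/q^{\mbZ}$, and $t(z)$ is the class of $z^{r}$ for some $r\in\mbZ$.
\end{enumerate}
\end{Setting}

Let $X^{t}$ be obtained from $X_{B\setminus\{b\}}$ and $X_{\Delta}$ by identifying each $x\in X_{\Delta^{*}}\subset X_{B\setminus\{b\}}$ with $\tau(x)\in X_{\Delta}$. This is again a genus one fibration over $B$, and it does not change when $\Delta$ is shrunk.

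Put $A=\mcO_{B,b}$. This is a henselian discrete valuation ring, and we denote its fraction field by $K$. A Weierstrass equation of $X_{\Delta}$ defines an elliptic curve $\mcE$ over $A$. Let $\mcP$ be the normalized Poincar\'e bundle on $\mcE\times_{A}\mcE$. We use the categories of germs
\begin{equation*}
\mcD=\varinjlim_{U}\Coh X_{U},\qquad \mcD^{*}=\varinjlim_{U}\Coh X_{U^{*}},
\end{equation*}
where $U\subset\Delta$ runs over the discs with center $b$, and the restriction functor $\rho\colon\mcD\to\mcD^{*}$. Two known results describe the relevant part of $\mcD$.

\begin{Theorem}\label{KnownResults}\leavevmode
\begin{enumerate}
\item\label{GAGA} Analytification is an equivalence $\Coh\mcE\isoto\mcD$.
\item\label{FM} The functor $S(M)=p_{1*}(\mcP\otimes p_{2}^{*}M)$ is an equivalence from the category of sheaves of finite length on $\mcE_{K}$ to the category of semistable vector bundles of degree zero on $\mcE_{K}$.
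\end{enumerate}
\end{Theorem}

\begin{proof}
(\ref{GAGA}) This is the relative GAGA theorem; see \cite[Chapter~VIII]{Hakim} in the complex case and \cite{Kopf} in the rigid case.

(\ref{FM}) This is the classification of Atiyah \cite{Atiyah}, expressed by the Fourier transform of Mukai \cite{Mukai}; see \cite[Chapter~14]{Polishchuk}. The transform and semistability are compatible with extension of the base field, so $K$ need not be algebraically closed.
\end{proof}

For a closed point $\xi$ of $\mcE_{K}$ and $n\geq 1$, let $\xi_{n}\subset\mcE_{K}$ be the subscheme defined by $\mfm_{\xi}^{n}$. Its closure in $\mcE$ is finite and flat over $A$. Hence it defines a closed subspace
\begin{equation*}
C_{\xi,n}\subset X_{U^{*}}
\end{equation*}
which is finite over $U^{*}$, for every sufficiently small disc $U$. We regard $C_{\xi,n}$ as a germ, so that $U$ may depend on $\xi$ and $n$.

After shrinking $\Delta$, we may regard $\mcP$ as a line bundle on $X_{\Delta}\times_{\Delta}X_{\Delta}$. Let $P_{t}$ be its pullback to $X_{\Delta^{*}}$ under $y\mapsto(t(\pi(y)),y)$. If $\mu$ denotes the addition, the theorem of the cube gives $(\mu\times 1)^{*}\mcP\cong p_{13}^{*}\mcP\otimes p_{23}^{*}\mcP$. Substituting $t$ for the second variable, we obtain
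\begin{equation}\label{Cube}
(\tau\times 1)^{*}\mcP\cong\mcP\otimes p_{2}^{*}P_{t}.
\end{equation}

\begin{Lemma}\label{Trivialization}
For each closed point $\xi$ of $\mcE_{K}$, the line bundle $P_{t}$ has trivializations on the germs $C_{\xi,n}$ which are compatible with the inclusions $C_{\xi,n}\subset C_{\xi,n+1}$.
\end{Lemma}

\begin{proof}
In case (\ref{CaseComplex}) of Setting~\ref{SettingRegluing}, each $C_{\xi,n}$ is finite over a punctured disc, and so it is a Stein space. For small $U$, the space $C_{\xi,1}$ is a Riemann surface without compact components, on which every line bundle is trivial. By Cartan's Theorem~B, a nowhere vanishing section on $C_{\xi,n}$ lifts to $C_{\xi,n+1}$ over a disc on which both are defined. The lift vanishes nowhere, and we conclude by induction.

In case (\ref{CaseRigid}), the closure of $\xi$ in $\mcE$ is integral and finite over the henselian ring $A$. Hence it meets the special fiber $E$ in a single point $c$. Choose an affinoid neighborhood $W\subset E$ of $c$ and a section of $\Gm\to E$ over $W$. For each $n$, we have $C_{\xi,n}\subset U^{*}\times W$ when $U$ is small. The morphism $t\times 1\colon\Delta^{*}\times W\to E\times E$ factors through $\Gm\times\Gm$. The pullback of $\mcP$ to $\Gm\times\Gm$ is trivial, because its divisor is, up to sign, that of $\vartheta(xy)/\vartheta(x)\vartheta(y)$, where $\vartheta$ is the theta function with simple zeros along $q^{\mbZ}$. Thus $P_{t}$ is trivial on $\Delta^{*}\times W$, and we restrict one trivialization to all $C_{\xi,n}$.
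\end{proof}

Let $\mcD_{0}$ be the full subcategory of $\mcD\simeq\Coh\mcE$ consisting of the objects whose restriction to $\mcE_{K}$ is a semistable bundle of degree zero.

\begin{Lemma}\label{TranslationInvariance}
There is an isomorphism $\theta\colon\tau^{*}\rho\isoto\rho$ of functors $\mcD_{0}\to\mcD^{*}$.
\end{Lemma}

\begin{proof}
The category $\Coh\mcE_{K}$ is obtained from $\Coh\mcE$ by inverting $z$, and $z$ acts invertibly on $\mcD^{*}$. Hence $\rho$ factors through a functor $\rho_{K}\colon\Coh\mcE_{K}\to\mcD^{*}$. By Theorem~\ref{KnownResults} (\ref{FM}), it is enough to show that $\tau^{*}\rho_{K}S\cong\rho_{K}S$.

Let $M$ be a sheaf of finite length on $\mcE_{K}$. Direct images under finite morphisms commute with analytification, so $\rho_{K}S(M)=p_{1*}(\mcP\otimes p_{2}^{*}\rho_{K}M)$. By (\ref{Cube}),
\begin{equation*}
\tau^{*}\rho_{K}S(M)\cong p_{1*}\bigl((\tau\times 1)^{*}\mcP\otimes p_{2}^{*}\rho_{K}M\bigr)\cong p_{1*}\bigl(\mcP\otimes p_{2}^{*}(P_{t}\otimes\rho_{K}M)\bigr)
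\end{equation*}
naturally in $M$. It remains to find a natural isomorphism $P_{t}\otimes\rho_{K}M\cong\rho_{K}M$.

For each $\xi$, fix trivializations as in Lemma~\ref{Trivialization}. There is a natural finite decomposition $M=\bigoplus_{\xi}M_{\xi}$, and $\rho_{K}M_{\xi}$ is a sheaf on $C_{\xi,n}$ for large $n$. The trivialization on $C_{\xi,n}$ gives an isomorphism $P_{t}\otimes\rho_{K}M_{\xi}\cong\rho_{K}M_{\xi}$. It is independent of $n$, and it commutes with all morphisms of sheaves on $C_{\xi,n}$. The direct sum of these isomorphisms is therefore natural in $M$.
\end{proof}

\begin{Theorem}\label{Regluing}
In Setting~\ref{SettingRegluing}, there is an equivalence $\Coh_{0}X\simeq\Coh_{0}X^{t}$.
\end{Theorem}

\begin{proof}
For every disc $U\subset\Delta$ with center $b$, coherent sheaves can be glued over the covering $\{B\setminus\{b\},U\}$, which is admissible in the rigid case. Hence $\Coh X$ is equivalent to the category of triples
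\begin{equation*}
(F,G,\alpha),\qquad F\in\Coh X_{B\setminus\{b\}},\quad G\in\mcD,\quad \alpha\colon\rho G\isoto F\text{ in }\mcD^{*}.
\end{equation*}
The category $\Coh X^{t}$ has the same description with $\alpha\colon\tau^{*}\rho G\isoto F$. In both cases, membership in $\Coh_{0}$ is the same condition on $F$ alone.

This condition implies $G\in\mcD_{0}$. Indeed, a coherent sheaf on $\mcE_{K}$ has the same rank and degree as the sheaves which it induces on the fibers over a small punctured disc, as one sees from an $A$-flat extension. So $G|_{\mcE_{K}}$ has degree zero. A subsheaf of positive degree, such as a nonzero torsion subsheaf, would induce subsheaves of positive degree on all these fibers.

By Lemma~\ref{TranslationInvariance}, the assignment $(F,G,\alpha)\mapsto(F,G,\alpha\circ\theta_{G})$ is a functor which does not change the morphisms. Its inverse is defined by $\theta^{-1}$.
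\end{proof}

\section{Twists of complex elliptic surfaces}
\label{sec:Twists}

From here until the end of Section~\ref{sec:Classification}, let $k=\mbC$. We now show that every twist arises from a single regluing.

For a genus one fibration $\pi\colon X\to B$, write $R_{X}=R^{1}\pi_{*}\mcO_{X}$. This is a line bundle whose formation commutes with base change (\cite[Section~III.11]{BHPV}). An automorphism of a smooth curve $C$ of genus one acts on $H^{1}(C,\mcO_{C})$ by a twelfth root of unity, and it acts trivially if and only if it is a translation. In particular, every $X^{t}$ is a twist of $X$.

\begin{Proposition}\label{TwistIsRegluing}
Let $Y$ be a twist of $X$, and let $X_{b}$ be a smooth fiber. Then $Y\cong X^{t}$ over $B$ for some section $t$ over a punctured disc with center $b$.
\end{Proposition}

\begin{proof}
Let $\mcA$ be the sheaf on $B$ of automorphisms of $X$ over $B$ which act trivially on $R_{X}$. Its sections are the automorphisms which are translations on the smooth fibers, so $\mcA$ is abelian. The local isomorphisms from $X$ to $Y$ inducing $\lambda$ form an $\mcA$-torsor. We show that this torsor is trivial over the affine curve $B'=B\setminus\{b\}$.

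Let $\mcV$ be the direct image of the sheaf of vector fields on $X$ killed by $d\pi$. It is coherent. Since $\pi$ is proper, these vector fields are complete, and their flows define a homomorphism $\exp\colon\mcV\to\mcA$. Denote its kernel by $\Lambda$ and its image by $\mcA^{\circ}$. Away from the critical values of $\pi$, the map $\exp$ is surjective and $\Lambda$ is the local system of period lattices. The stalk of $\Lambda$ at a critical value embeds in a nearby lattice. Hence $\Lambda$ is constructible, and $H^{2}(B',\Lambda)=0$ by the vanishing theorem for constructible sheaves on affine varieties (\cite[Theorem~3.1.13]{Lazarsfeld}). As $B'$ is Stein, $H^{1}(B',\mcV)=0$. It follows that $H^{1}(B',\mcA^{\circ})=0$. The sheaf $\mcA/\mcA^{\circ}$ has finite support, and so $H^{1}(B',\mcA)=0$.

Thus there are isomorphisms $X_{B'}\isoto Y_{B'}$ and $X_{\Delta}\isoto Y_{\Delta}$ inducing $\lambda$, where $\Delta$ is a small disc with center $b$. Over $\Delta^{*}$ they differ by a section of $\mcA$, that is, by a translation.
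\end{proof}

\begin{Corollary}\label{TwistEquivalence}
If $Y$ is a twist of $X$, then $\Coh_{0}X\simeq\Coh_{0}Y$. If moreover neither surface is projective, then $\Coh X\simeq\Coh Y$.
\end{Corollary}

\begin{proof}
Combine Proposition~\ref{TwistIsRegluing} with Theorem~\ref{Regluing}. For the second assertion, use Theorem~\ref{KodairaReduction} and Proposition~\ref{Semistable}.
\end{proof}

\section{Reconstruction of closed subspaces}
\label{sec:Subspaces}

Let $X$ and $Y$ be compact complex manifolds of any dimension, and let $\Phi\colon\Coh X\to\Coh Y$ be an equivalence. We collect the geometric data which $\Phi$ preserves.

By Nakayama's lemma, the simple objects of $\Coh X$ are the sheaves $\mbC_{x}=\mcO_{X}/\mfm_{x}$. Hence there is a bijection $h\colon X\to Y$ with $\Phi(\mbC_{x})\cong\mbC_{h(x)}$. Since $\dim\Hom(\Phi(\mcO_{X}),\mbC_{y})=1$ for all $y$ and $Y$ is reduced, $\Phi(\mcO_{X})$ is a line bundle. After tensoring with its inverse, we assume from now on that
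\begin{equation*}
\Phi(\mcO_{X})=\mcO_{Y}.
\end{equation*}
Then $\Phi$ induces a bijection between the coherent ideals of $\mcO_{X}$ and those of $\mcO_{Y}$. We write $V(I)$ for the closed subspace defined by an ideal $I$, and $\mcM(X)$ for the field of meromorphic functions.

\begin{Lemma}\label{Subspaces}\leavevmode
\begin{enumerate}
\item\label{LocalRings} There are isomorphisms $h_{x}\colon\widehat{\mcO}_{X,x}\isoto\widehat{\mcO}_{Y,h(x)}$ of $\mbC$-algebras which carry the completion of every coherent ideal $I$ to the completion of $\Phi(I)$.
\item\label{ClosedSubcat} $\Phi$ restricts to an equivalence $\Coh V(I)\to\Coh V(\Phi(I))$, and it commutes with restriction to these subspaces.
\item\label{Meromorphic} There is an isomorphism $\gamma\colon\mcM(X)\isoto\mcM(Y)$ with the following properties. If $I\neq 0$ and $I\to\mcO_{X}$ is multiplication by $f$, then its image under $\Phi$ is multiplication by $\gamma(f)$. If $f$ is holomorphic at $x$, then $\gamma(f)$ is holomorphic at $h(x)$ with Taylor series $h_{x}(f)$.
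\end{enumerate}
\end{Lemma}

\begin{proof}
(\ref{LocalRings}) The sheaf $\mcO_{X}/\mfm_{x}^{n}$ is the largest finite length quotient of $\mcO_{X}$ which has Loewy length at most $n$ and only $\mbC_{x}$ as a composition factor. Hence $\Phi(\mfm_{x}^{n})=\mfm_{h(x)}^{n}$. The induced isomorphisms between the endomorphism rings of these quotients are compatible, and $h_{x}$ is their limit. The image of $I$ in $\mcO_{X,x}/\mfm_{x}^{n}$ consists of the endomorphisms of $\mcO_{X}/\mfm_{x}^{n}$ whose composite with the projection to $\mcO_{X}/(I+\mfm_{x}^{n})$ vanishes. This description is preserved by $\Phi$.

(\ref{ClosedSubcat}) By Krull's intersection theorem, a coherent sheaf $F$ is killed by $I$ if and only if all of its finite length quotients are. This holds exactly when each of them is a quotient of some $(\mcO_{X}/I)^{r}$, and that condition is preserved by $\Phi$. The restriction $F/IF$ is the largest quotient of $F$ in $\Coh V(I)$.

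(\ref{Meromorphic}) The ideal of denominators of a meromorphic function is coherent, so $\mcM(X)=\varinjlim_{I\neq 0}\Hom(I,\mcO_{X})$. Thus $\Phi$ defines a linear bijection $\gamma$ with the first property. Let $f\colon I\to\mcO_{X}$ and $x\notin V(I)$. Then $h(x)\notin V(\Phi(I))$, and $f$ induces a map
\begin{equation*}
\mcO_{X}/\mfm_{x}^{n}=I/(I\cap\mfm_{x}^{n})\to\mcO_{X}/\mfm_{x}^{n},
\end{equation*}
which is multiplication by the Taylor series of $f$. Applying $\Phi$ gives the second property. A meromorphic function is determined by one Taylor series, so $\gamma$ is multiplicative.
\end{proof}

We use Gabriel's theorem in the following form.

\begin{Theorem}\label{GabrielTheorem}
Let $Z$ and $Z'$ be projective schemes over $\mbC$. Every equivalence $\Coh Z\to\Coh Z'$ is isomorphic to $\varphi_{*}(-\otimes N)$ for an isomorphism $\varphi\colon Z\isoto Z'$ and a line bundle $N$ on $Z$.
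\end{Theorem}

\begin{proof}
The equivalence extends to the ind-completions, which are the categories of quasi-coherent sheaves. Now see \cite{Brandenburg} or \cite{CG}.
\end{proof}

\begin{Corollary}\label{Curves}
Let $Z=V(I)$ and $Z'=V(\Phi(I))$, and assume $\dim Z\leq 1$. There is a unique isomorphism $\varphi\colon Z\isoto Z'$ which is given by $h$ on points and by the $h_{x}$ on complete local rings. Moreover, $\Phi|_{\Coh Z}\cong\varphi_{*}$ by an isomorphism which is the canonical one on $\mcO_{Z}$.
\end{Corollary}

\begin{proof}
By Lemma~\ref{Subspaces} (\ref{LocalRings}), also $\dim Z'\leq 1$. So both spaces are projective, and Theorem~\ref{GabrielTheorem} applies by GAGA. Since $\Phi(\mcO_{Z})=\mcO_{Z'}$, the bundle $N$ is trivial. We multiply the isomorphism $\Phi|_{\Coh Z}\cong\varphi_{*}$ by a global unit so that it is the canonical one on $\mcO_{Z}$. Evaluating it on the finite length quotients of $\mcO_{Z}$ shows that $\varphi$ induces $h$ and the $h_{x}$. These data determine $\varphi$.
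\end{proof}

\section{Classification of surfaces of algebraic dimension one}
\label{sec:Classification}

We apply the previous section to the infinitesimal neighborhoods of the fibers. The following lemma passes from formal isomorphisms to analytic ones. For $b\in B$, let $X_{n}$ be the subspace of $X$ defined by $\pi^{*}\mcO_{B}(-nb)$, and define $Y_{n}$ in the same way. Then $H^{1}(X_{n},\mcO)=R_{X}/\mfm_{b}^{n}R_{X}$.

\begin{Lemma}\label{Approximation}
Let $X$ and $Y$ be genus one fibrations over $B$, let $\lambda\colon R_{X}\isoto R_{Y}$, and let $b\in B$. Suppose that there are compatible isomorphisms $\varphi_{n}\colon X_{n}\isoto Y_{n}$ over $B$ which induce $\lambda$ modulo $\mfm_{b}^{n}$. Then $b$ has a neighborhood $U$ with an isomorphism $X_{U}\isoto Y_{U}$ over $U$ inducing $\lambda|_{U}$.
\end{Lemma}

\begin{proof}
Since $X$ and $Y$ are proper and flat over $B$, the isomorphisms from $X$ to $Y$ are represented by an open subspace of the relative Douady space of $X\times_{B}Y$ (\cite{Pourcin}). The $\varphi_{n}$ define a formal section of this space at $b$. By Artin's theorem \cite{Artin}, a formal solution of analytic equations agrees to any given order with a convergent solution. So for each $n$ there is an isomorphism $\psi_{n}$ over a disc around $b$ which restricts to $\varphi_{n}$. Let $\lambda_{n}$ be the isomorphism from $R_{X}$ to $R_{Y}$ which it induces. Then $\lambda_{n}\equiv\lambda$ modulo $\mfm_{b}^{n}$.

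The holomorphic function $\lambda_{1}^{-1}\lambda_{n}$ is the action of $\psi_{1}^{-1}\psi_{n}$ on $R_{X}$. Its values at the smooth fibers are twelfth roots of unity, and its value at $b$ is $1$. Hence $\lambda_{1}=\lambda_{n}$ near $b$ for every $n$, and so $\lambda_{1}=\lambda$.
\end{proof}

\begin{Theorem}\label{Classification}
Let $X$ be a compact complex surface with $a(X)=1$, and let $Y$ be a compact complex manifold. The following conditions are equivalent.
\begin{enumerate}
\item\label{CondEquiv} $\Coh X\simeq\Coh Y$.
\item\label{CondTwist} $Y$ is a surface with $a(Y)=1$, and the bases of the two algebraic reductions can be identified so that $Y$ is a twist of $X$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(\ref{CondTwist})$\Rightarrow$(\ref{CondEquiv}) is Corollary~\ref{TwistEquivalence}. Assume (\ref{CondEquiv}), and use the notation of Section~\ref{sec:Subspaces}.

(Identification of the bases) By Lemma~\ref{Subspaces}, $\dim Y=2$ and $a(Y)=1$. The bases of the algebraic reductions $\pi$ and $\pi'$ have function fields $\mcM(X)$ and $\mcM(Y)$. We identify them with one curve $B$ so that $\gamma(\pi^{*}f)=\pi'^{*}f$ for all $f\in\mcM(B)$. By Lemma~\ref{Subspaces} (\ref{Meromorphic}), every $f$ vanishing at $\pi(x)$ also vanishes at $\pi'(h(x))$. Hence $\pi'h=\pi$, and $h_{x}(\pi^{*}f)=\pi'^{*}f$ whenever $f$ is regular at $\pi(x)$. By Lemma~\ref{Subspaces} (\ref{LocalRings}),
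\begin{equation*}
\Phi(\pi^{*}\mcO_{B}(-D))=\pi'^{*}\mcO_{B}(-D)
\end{equation*}
as ideals of $\mcO_{Y}$, for every effective divisor $D$ on $B$.

(Formal isomorphisms) Let $b\in B$. Corollary~\ref{Curves} gives isomorphisms $\varphi_{n}\colon X_{n}\isoto Y_{n}$. As they are induced by the $h_{x}$, they are compatible, and they are morphisms over $B$. Their actions on $H^{1}(-,\mcO)$ define an isomorphism of completed stalks
\begin{equation*}
\widehat{\lambda}_{b}\colon\widehat{R}_{X,b}\isoto\widehat{R}_{Y,b}.
\end{equation*}
By Lemma~\ref{Approximation}, it remains to show that all $\widehat{\lambda}_{b}$ come from one isomorphism $R_{X}\isoto R_{Y}$.

(Construction of $\lambda$) Choose an effective divisor $D$ and a nonzero section $s\in H^{0}(B,R_{X}(D))$. Since $B$ is a curve, the Leray spectral sequence shows that $s$ is the image of a class
\begin{equation*}
e\in H^{1}(X,\pi^{*}\mcO_{B}(D))=\Ext^{1}(\pi^{*}\mcO_{B}(-D),\mcO_{X}).
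\end{equation*}
This is the class of an extension in $\Coh X$, so $\Phi(e)$ is defined. Let $s'\in H^{0}(B,R_{Y}(D))$ be the image of $\Phi(e)$. We regard $s$ and $s'$ as meromorphic sections of $R_{X}$ and $R_{Y}$.

Fix $b\in B$, and choose $f\in\mcM(B)$ generating $\mcO_{B}(-D)$ at $b$. It defines a morphism $\mcO_{B}(-D')\to\mcO_{B}(-D)$ for some effective divisor $D'$ not containing $b$. Pulling $e$ back along this morphism gives an extension
\begin{equation*}
0\to\mcO_{X}\to F\to\pi^{*}\mcO_{B}(-D')\to 0
\end{equation*}
whose associated section is $fs$. By Lemma~\ref{Subspaces} (\ref{Meromorphic}), the section associated with its image under $\Phi$ is $fs'$. Both extensions are locally split. Restricted to $X_{n}$ and $Y_{n}$, they become self-extensions of the structure sheaves with classes $fs$ and $fs'$ modulo $\mfm_{b}^{n}$. By Lemma~\ref{Subspaces} (\ref{ClosedSubcat}) and Corollary~\ref{Curves}, the functor $\varphi_{n*}$ carries the first to the second. Therefore
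\begin{equation*}
\widehat{\lambda}_{b}(fs)=fs'.
\end{equation*}
It follows that $s'\neq 0$ and that $s$ and $s'$ have the same order at every point of $B$. So there is an isomorphism $\lambda\colon R_{X}\isoto R_{Y}$ with $\lambda(s)=s'$, and its completion at each $b$ is $\widehat{\lambda}_{b}$.
\end{proof}

Next we show that the ambiguity described by Theorem~\ref{Classification} is always present.

\begin{Theorem}\label{Determined}
For a compact complex surface $X$ with $a(X)\geq 1$, the following conditions are equivalent.
\begin{enumerate}
\item Every compact complex manifold $Y$ with $\Coh Y\simeq\Coh X$ is isomorphic to $X$.
\item $X$ is projective.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $X$ is projective and $\Coh Y\simeq\Coh X$, then $\dim Y=a(Y)=2$ by Lemma~\ref{Subspaces}. So $Y$ is projective, and Theorem~\ref{GabrielTheorem} applies.

Let $a(X)=1$. By Corollary~\ref{TwistEquivalence}, it is enough to find $t$ such that $X^{t}$ is neither projective nor isomorphic to $X$. Fix $b$ and $\Delta$ as in Setting~\ref{SettingRegluing}. We use two facts from \cite[Chapter~IV]{BHPV}: a surface with even $b_{1}$ is K\"ahler, and on a surface with odd $b_{1}$ the intersection form is negative definite on the real classes of type $(1,1)$.

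(Even $b_{1}$) Let $\omega\in H^{1}(X,\Omega^{1}_{X})$ be a K\"ahler class. Since $X$ is not projective, $H^{1}(B,R_{X})=H^{2}(X,\mcO_{X})\neq 0$ by Kodaira's embedding theorem. Choose $w\in H^{0}(\Delta^{*},R_{X})$ representing a nonzero class for the Stein covering $\{\Delta,B\setminus\{b\}\}$. As $\omega$ is nonzero on each smooth fiber, contraction with $\omega$ is an isomorphism $\mcV|_{\Delta}\isoto R_{X}|_{\Delta}$, where $\mcV$ is as in the proof of Proposition~\ref{TwistIsRegluing}. Let $v$ be the vertical vector field over $\Delta^{*}$ corresponding to $w$.

Regluing by $\exp(uv)$ for $u\in\mbC$ gives a smooth proper family of twists $X(u)$ with $X(0)=X$. Its Kodaira--Spencer class at $0$ is represented, up to sign, by the \v{C}ech cocycle $v$. The contraction of this class with $\omega$ is $\pm[w]\neq 0$ in $H^{2}(X,\mcO_{X})$. By Griffiths' formula for the differential of the period map (\cite[Chapter~10]{Voisin}), the period map of $H^{2}$ is nonconstant on a small disc around $u=0$. If $X(u)\cong X$, then the period point of $u$ lies in the orbit of that of $0$ under the countable group of automorphisms of $H^{2}(X,\mbZ)$. Hence this happens for only countably many $u$ in the disc.

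An integral class with positive square is not of type $(1,1)$ on $X$, by Theorem~\ref{KodairaReduction}. Its $(0,2)$-part is a holomorphic section of a Hodge bundle, so it vanishes for only countably many $u$. Thus, for all but countably many small $u$, the surface $X(u)$ is neither projective nor isomorphic to $X$.

(Odd $b_{1}$) Put $H=H_{1}(X\setminus X_{b},\mbZ)$, and let $\sigma\in H$ be the class of a small loop around $X_{b}$. In the exact sequence
\begin{equation*}
H_{2}(X,\mbZ)\to\mbZ\xrightarrow{\ \sigma\ }H\to H_{1}(X,\mbZ)\to 0,
\end{equation*}
the first map is the intersection number with $X_{b}$. It is zero, since $X_{b}^{2}=0$ forces the real class of $X_{b}$ to vanish. So $\sigma$ has infinite order.

We claim that for some $m\geq 1$, the element $m\sigma$ is the image of a class $\delta$ in the first homology of a smooth fiber. Let $B^{\circ}$ be the complement of $b$ and of the critical values $b_{i}$. There is an exact sequence
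\begin{equation*}
H_{1}(\text{fiber},\mbZ)\to H_{1}(X_{B^{\circ}},\mbZ)\to H_{1}(B^{\circ},\mbZ).
\end{equation*}
For each $i$, choose a component of $X_{b_{i}}$, of multiplicity $m_{i}$, and let $\beta_{i}$ be the boundary of a small disc transversal to it. Then $\beta_{i}$ vanishes in $H$, and it maps to $m_{i}$ times the loop around $b_{i}$. The loops around $b$ and the $b_{i}$ sum to zero in $H_{1}(B^{\circ},\mbZ)$. For $m=\prod_{i}m_{i}$, the class $m\sigma+\sum_{i}(m/m_{i})\beta_{i}$ therefore comes from the fiber, which proves the claim.

Extend $\delta$ to a section $\delta(z)$ of the period lattice over $\Delta$, and put
\begin{equation*}
t(z)=\exp\Bigl(-\frac{\log z}{2\pi\sqrt{-1}}\,\delta(z)\Bigr).
\end{equation*}
This is a single-valued section over $\Delta^{*}$. The loop around the fiber of $X^{t}$ over $b$ has class $\sigma+\delta=(m+1)\sigma$ in $H$. Hence $H_{1}(X^{t},\mbZ)=H/\mbZ(m+1)\sigma$. This group has the same odd rank as $H_{1}(X,\mbZ)=H/\mbZ\sigma$, and its torsion subgroup is $m+1$ times as large. So $X^{t}$ is neither projective nor isomorphic to $X$.
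\end{proof}

Principal bundles give explicit examples. Let $E=\mbC^{*}/q^{\mbZ}$ with $0<|q|<1$. All holomorphic principal $E$-bundles over a curve $B$ are twists of each other, since their transition maps are translations. For a line bundle $L$ on $B$, let $L^{\times}$ be the complement of the zero section. Then $X_{L}=L^{\times}/q^{\mbZ}$ is a principal $E$-bundle, and it is diffeomorphic to the product of $S^{1}$ with the circle bundle of $L$. If $B$ has genus $g$ and $\deg L=n\neq 0$, then
\begin{equation*}
H_{1}(X_{L},\mbZ)\cong\mbZ^{2g+1}\oplus\mbZ/n\mbZ,
\end{equation*}
so $X_{L}$ is not K\"ahler.

\begin{Example}\label{ExHopf}
Let $B=\mbP^{1}$ and $n\geq 1$. Then $X_{\mcO(n)}$ is a Hopf surface with fundamental group $\mbZ\oplus\mbZ/n\mbZ$. By Corollary~\ref{TwistEquivalence}, the category $\Coh X_{\mcO(n)}$ does not depend on $n$.
\end{Example}

\begin{Example}\label{ExKodaira}
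Let $T$ be a two-dimensional complex torus with $a(T)=1$. Its algebraic reduction is the quotient map $T\to B=T/E$ by an elliptic curve $E\subset T$. For a line bundle $L$ of nonzero degree on $B$, the surface $X_{L}$ is a primary Kodaira surface, and $\Coh T\simeq\Coh X_{L}$ by Corollary~\ref{TwistEquivalence}. The torus is K\"ahler and has $b_{1}=4$, while $X_{L}$ has $b_{1}=3$.
\end{Example}

\section{Rigid analytic Hopf surfaces}
\label{sec:Rigid}

Finally, we carry Example~\ref{ExHopf} over to a non-archimedean field $k$. Fix $q\in k$ with $0<|q|<1$, and let $E=\Gm/q^{\mbZ}$. For $n\in\mbZ$, put
\begin{equation*}
H_{n}=\mcO_{\mbP^{1}}(n)^{\times}/q^{\mbZ}.
\end{equation*}
This is a locally trivial $E$-torsor over $\mbP^{1}$, and hence a smooth proper surface with a genus one fibration $\pi\colon H_{n}\to\mbP^{1}$.

\begin{Lemma}\label{NoHorizontal}
If $n\neq 0$, then $H_{n}$ has no horizontal curves.
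\end{Lemma}

\begin{proof}
Otherwise $H_{n}$ contains an integral curve $C$ for which the projection $f\colon C\to\mbP^{1}$ is finite. The torsor $f^{*}H_{n}$ has a section. The inverse image of this section in $(f^{*}\mcO(n))^{\times}$ is a $q^{\mbZ}$-torsor, and it is locally trivial because $\Gm\to E$ has sections over an admissible covering. So $f^{*}\mcO(n)$ is defined by a cocycle $(q^{a_{ij}})$ with locally constant integers $a_{ij}$.

Let $w$ be the coordinate of $\Gm$. The cocycle $(w^{a_{ij}})$ defines a line bundle on $C\times\Gm$ which is trivial at $w=1$ and is $f^{*}\mcO(n)$ at $w=q$. The degree is constant in a connected family, so $n\deg f=0$. This contradicts $n\neq 0$.
\end{proof}

\begin{Theorem}\label{Rigid}
For all $m,n\geq 1$, there is an equivalence $\Coh H_{m}\simeq\Coh H_{n}$. The surfaces $H_{m}$ and $H_{n}$ are isomorphic only if $m=n$.
\end{Theorem}

\begin{proof}
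Trivialize $\mcO(m)$ and $\mcO(n)$ on $\mbP^{1}\setminus\{0\}$ and on a disc around $0$. Their transition functions differ by a power of $z$. So $H_{n}=(H_{m})^{t}$ with $t$ as in Setting~\ref{SettingRegluing} (\ref{CaseRigid}). The equivalence follows from Theorem~\ref{Regluing}, Lemma~\ref{NoHorizontal}, and Proposition~\ref{Semistable}.

Let $g\colon H_{m}\to H_{n}$ be an isomorphism. The canonical bundle of each surface is $\pi^{*}\mcO(-2)$, so the anticanonical map is $\pi$ followed by the Veronese embedding. Hence $g$ covers an automorphism of $\mbP^{1}$. This automorphism preserves $\mcO(n)$, so we may assume that it is the identity. In local trivializations, $g$ is a translation composed with an automorphism of the elliptic curve $E$. Since $|j(E)|>1$, the latter is $\pm 1$, and the sign is constant on $\mbP^{1}$. Thus $H_{m}\cong H_{\pm n}$ as $E$-torsors, and their difference $H_{m\mp n}$ has a section. By Lemma~\ref{NoHorizontal}, $m=\pm n$, and so $m=n$.
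\end{proof}

\end{document}
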